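\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\title[Omitted hyperplanes of algebraic minimal surfaces]
{Minimal surfaces of finite total curvature \\
 with quadratically many omitted hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Ord}{\mathrm{Ord}}

\begin{document}

\begin{abstract}
Chern and Osserman proved that a nondegenerate Gauss map of a complete minimal
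surface of finite total curvature in $\R^m$ omits at most $(m-1)(m+2)/2$
hyperplanes in general position. We show that this bound has the correct order
of growth, by constructing surfaces which omit at least $\lfloor m^2/3\rfloor$
hyperplanes for every $m\ge 5$. For each fixed genus we prove that the optimal
number is asymptotic to $m^2/4$. For genus one and odd $m\ge 5$ we prove that
it is exactly $\lfloor m(m+3)/4\rfloor$.
\end{abstract}

\maketitle

\section*{Introduction}

The Gauss map of an oriented minimal surface in $\R^m$ is a holomorphic curve
in the complex projective space $\CP^{m-1}$. When the surface is complete and
the curve lies in no hyperplane, Fujimoto \cite{Fu2} showed that the curve
omits at most $m(m+1)/2$ hyperplanes in general position. He also showed that
this number is attained for odd $m$ \cite{Fu1}. The even case leads to a
conjecture of his on a family of polynomials, which Katsuta \cite{Ka} has
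recently treated by total positivity. These extremal surfaces are defined on
universal covers, so they have no period problem, and their total curvature is
infinite.

Surfaces of finite total curvature are less well understood. Let $q(m)$ be the
optimal number of omitted hyperplanes for this class, and $q(m,\gamma)$ the
optimal number in genus $\gamma$. In 1967, Chern and Osserman \cite{CO} proved
that
\[
q(m)\le (m-1)(m+2)/2 .
\]
Ru \cite{R} extended this bound to degenerate Gauss maps, and Jin and Ru
\cite{JR} refined it, following the work \cite{KKM} on $\R^3$. The value of
$q(m)$ is asked for in \cite[Question 3.8]{Ka}. For $m=3$ this is Osserman's
question \cite{O} whether the Gauss map can omit three points of the sphere.
The difficulty in finding examples is that the omitted hyperplanes use up the
freedom in the Weierstrass data which one would like to spend on the periods.
We know of no earlier lower bound for $q(m)$ that grows faster than linearly.

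A way to obtain new surfaces from fixed holomorphic data was used by Fujimori
\cite{F} for surfaces of constant mean curvature one. He projects one null
curve in $SL(2,\C)$ both to hyperbolic space and to de Sitter space, which is
possible when its monodromy lies in the intersection of the real forms $SU(2)$
and $SU(1,1)$. He then uses the deformation
$(g,\omega)\mapsto(\lambda g,\lambda^{-1}\omega)$ of \cite{LR, UY} to meet a
remaining open condition. Our construction has similar features. We take a multivalued
$1$-form on a punctured sphere whose monodromy lies in the intersection
$\{\pm1\}$ of the real forms $U(1)$ and $\R^*$ of $\C^*$. As the monodromy is
finite, the form lives on a surface of finite topology. As it is real, the
periods can be placed in a real form of $\C^m$. A deformation of the above kind
then makes this real form Euclidean, while the Gauss map changes only by a
projective transformation.

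In Section \ref{sec:alg}, we recall the Osserman inequality and the upper
bounds which follow from it. In Section \ref{sec:hyp}, we choose the
hyperplanes, and in Section \ref{sec:per}, we solve the period problem. In
Section \ref{sec:main}, we prove our main result (Theorem \ref{th:main}): for
all $\gamma\ge0$ and $m\ge\max\{5,3\gamma+2\}$, there is a complete minimal
surface of genus $\gamma$ and finite total curvature in $\R^m$ whose Gauss map
is nondegenerate and omits
\[
N(m,\gamma):=\left\lfloor\frac m2
\left\lfloor\frac{m+\gamma+2}{2}\right\rfloor\right\rfloor
\]
hyperplanes in general position. It follows that (Corollary \ref{co:main})
\[
q(m)\ge\left\lfloor\frac{m^2}{3}\right\rfloor,\qquad
\lim_{m\to\infty}\frac{q(m,\gamma)}{m^2}=\frac14,\qquad
q(m,1)=\left\lfloor\frac{m(m+3)}{4}\right\rfloor\quad(m\text{ odd}),
\]
where $m\ge5$. Section \ref{sec:examples} contains examples, and a version for
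spacelike surfaces.

Thus we determine the order of growth of $q(m)$, the leading term in every
genus, and the exact number for tori in odd dimensions $m\ge5$. We do not
determine the leading coefficient of $q(m)$ itself, which is left between $1/3$
and $1/2$, and our construction does not apply to $m=3,4$.

\section{Algebraic minimal surfaces}\label{sec:alg}

Let $\overline M$ be a compact Riemann surface of genus $\gamma$, and
$M\subset\overline M$ the complement of $n\ge1$ points, called the {\em ends}.
All surfaces in this paper are connected and oriented. We use the following
classical theorem.

\begin{theorem}[Chern--Osserman \cite{CO}]\label{th:CO}
Let $\Phi=(\varphi_1,\dots,\varphi_m)$ be meromorphic $1$-forms on
$\overline M$ such that
\begin{enumerate}
\item $\varphi_1^2+\dots+\varphi_m^2=0$,
\item $|\varphi_1|^2+\dots+|\varphi_m|^2$ is a complete Riemannian metric on
$M$, and
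\item all periods of $\Phi$ on $M$ are purely imaginary.
\end{enumerate}
Then $f=\mathrm{Re}\int\Phi:M\to\R^m$ is a complete conformal minimal immersion
of finite total curvature, and every such immersion arises in this way. The
Gauss map $G=[\varphi_1:\dots:\varphi_m]$ extends holomorphically to
$\overline M$. If $d$ is its degree, then the total curvature of $f$ is
$-2\pi d$, and the Osserman inequality
\begin{equation}\label{eq:Oss}
d\ge 2\gamma-2+2n
\end{equation}
holds.
\end{theorem}

\begin{definition}
An immersion as in Theorem \ref{th:CO} is called an {\em algebraic minimal
surface}. It is {\em nondegenerate} if $G(M)$ lies in no hyperplane, and it
{\em omits} a hyperplane $H$ if $G(M)\cap H=\emptyset$.

A family of vectors in an $m$-dimensional space is {\em in general position} if
every subfamily with at most $m$ members is linearly independent. Hyperplanes
of $\CP^{m-1}$ are in general position if their defining linear forms are. We
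denote by $q(m,\gamma)$ the largest number of hyperplanes in general position
omitted by a nondegenerate algebraic minimal surface of genus $\gamma$ in
$\R^m$, and set $q(m)=\max_\gamma q(m,\gamma)$.
\end{definition}

The next two propositions come from the argument of \cite{CO}, see also
\cite{JR, KKM}. We include the proofs because we need the exact constants.

\begin{proposition}\label{pr:upper}
If a nondegenerate algebraic minimal surface of genus $\gamma$ in $\R^m$ omits
$q$ hyperplanes in general position, then
\begin{equation}\label{eq:upper}
q\le\frac{m(m+3)}{4}+\frac{m(m-1)(\gamma-1)}{2d}.
\end{equation}
\end{proposition}

\begin{proof}
For $x\in\overline M$, let $0=\nu_0(x)<\dots<\nu_{m-1}(x)$ be the possible
orders of vanishing at $x$ of nonzero linear forms along $G$. Counting the
zeros of the Wronskian gives the Pl\"ucker formula
\[
\sum_{x\in\overline M}\sum_{i=0}^{m-1}\bigl(\nu_i(x)-i\bigr)
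=md+m(m-1)(\gamma-1).
\]
Let $\ell_1,\dots,\ell_q$ define the omitted hyperplanes. For $i\ge1$, the
linear forms of order at least $\nu_i(x)$ make up a space of dimension $m-i$,
which contains at most $m-i$ of the $\ell_j$. Hence
\begin{equation}\label{eq:local}
\sum_{j=1}^q\Ord_x(\ell_j\circ G)\le\sum_{i=0}^{m-1}\nu_i(x).
\end{equation}
Each $\ell_j\circ G$ has $d$ zeros, all of them at the ends. Summing
\eqref{eq:local} over the ends, we obtain
\[
qd\le md+\frac{m(m-1)}{2}(2\gamma-2+n).
\]
By \eqref{eq:Oss} we have $2\gamma-2+n\le d/2+\gamma-1$, and \eqref{eq:upper}
follows.
\end{proof}

We say that $f$ is {\em of rational normal type} if, up to a projective
transformation, $G=[1:g:\dots:g^{m-1}]$ for a nonconstant meromorphic function
$g$ on $\overline M$. Such a surface is nondegenerate. Every nonflat algebraic
minimal surface in $\R^3$ is of this type.

\begin{proposition}\label{pr:normal}
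An algebraic minimal surface of rational normal type and genus $\gamma$ in
$\R^m$ omits at most $N(m,\gamma)$ hyperplanes in general position.
\end{proposition}

\begin{proof}
Suppose that $g|_M$ omits $r$ values and that $f$ omits $q$ hyperplanes in
general position. These hyperplanes meet the rational normal curve only at the
corresponding $r$ points. Applying \eqref{eq:local} to this curve, for which
$\nu_i=i$, we have $q(m-1)\le rm(m-1)/2$, that is, $q\le mr/2$.

Since $d=(m-1)\deg g$, the Riemann--Hurwitz formula and \eqref{eq:Oss} give
\[
(r-2)\deg g\le2\gamma-2+n\le\frac{m-1}{2}\deg g+\gamma-1 .
\]
If $\gamma=0$, then $2r<m+3$. If $\gamma\ge1$, then $\deg g\ge2$, so
$2r\le m+3+(\gamma-1)$. In both cases $2r\le m+\gamma+2$, which proves the
assertion.
\end{proof}

\section{Hyperplanes in general position}\label{sec:hyp}

From now on we set $k=m-1$, and denote by $\Pol_l$ the space of complex
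polynomials in $z$ of degree at most $l$. Linear forms along the rational
normal curve in $\CP^{m-1}$ are the elements of $\Pol_k$. In this section we
show that the bound $q\le mr/2$ in the last proof is attained.

\begin{proposition}\label{pr:hyp}
For all $m\ge2$ and $r\ge2$, there exist distinct points
$a_1,\dots,a_r\in\C$ and $\lfloor mr/2\rfloor$ polynomials of degree exactly
$k$, in general position in $\Pol_k$, all of whose zeros lie in
$\{a_1,\dots,a_r\}$.
\end{proposition}

We need two lemmas. The first is the device behind Fujimoto's examples
\cite{Fu1}.

\begin{lemma}\label{lm:pair}
Let $\mathcal F\subset\Pol_k$ be a finite family in general position. For
generic $(a,b)\in\C^2$, it remains in general position when the $m$ polynomials
$(z-a)^{k-i}(z-b)^i$ $(0\le i\le k)$ are added.
\end{lemma}

\begin{proof}
Fix a set $I\subset\{0,\dots,k\}$ with $s\ge1$ elements, and $m-s$ members of
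$\mathcal F$, spanning a space $U$. The determinant of these members together
with the new polynomials indexed by $I$ is a polynomial in $(a,b)$. There are
finitely many such determinants, so it suffices to show that each is nonzero
somewhere.

Choose $a$ so that the Wronskian of $U$ does not vanish at $a$. (If $U=0$, any
$a$ will do.) Then $U$ is complementary to the space $Z$ of polynomials in
$\Pol_k$ which vanish to order at least $m-s$ at $a$. With
$\zeta=1/(z-a)$ and $\varepsilon=a-b\ne0$, we have
\[
(z-a)^{k-i}(z-b)^i=(z-a)^k(1+\varepsilon\zeta)^i .
\]
The matrix $\bigl(\binom il\bigr)_{i\in I,\,0\le l<s}$ is invertible, as column
operations turn it into a Vandermonde matrix. So the span of the polynomials
indexed by $I$ has a basis of the form $(z-a)^k\zeta^l+O(\varepsilon)$
$(0\le l<s)$. This span converges to $Z$ as $\varepsilon\to0$, and hence is
complementary to $U$ for small $\varepsilon$.
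\end{proof}

The second lemma deals with three points. For even $m$ this is the situation of
Fujimoto's conjecture, for which we refer to \cite{Ka}. We need odd $m$ as
well, so we give a proof for all $m$. It also rests on total positivity.

\begin{lemma}\label{lm:triple}
Set $\xi=z+1$, $\eta=z-1$ and $t=\lfloor m/2\rfloor$. Then the $m+t$
polynomials
\begin{align*}
\mathcal F_1&=\{\xi^i\eta^{k-i}\,|\,t\le i\le k\},\\
\mathcal F_2&=\{\eta^j(\xi+\eta)^{k-j}\,|\,m-t\le j\le k\},\\
\mathcal F_3&=\{\xi^i(\xi+\eta)^{k-i}\,|\,0\le i\le t-1\}
\end{align*}
are in general position in $\Pol_k$.
\end{lemma}

\begin{proof}
We attach $\xi^i\eta^j(\xi+\eta)^{k-i-j}$ to the lattice point $(i,j)$ of the
triangle $i,j\ge0$, $i+j\le k$. In the basis $\xi^\tau\eta^{k-\tau}$
$(0\le\tau\le k)$, the $\tau$-th coefficient of this polynomial is the number
of paths from $(i,j)$ to $(\tau,k-\tau)$ by unit steps to the right or upward.

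Choose $\alpha$ members of $\mathcal F_2$, $\beta$ members of $\mathcal F_3$
and $m-\alpha-\beta$ members of $\mathcal F_1$. Then $\alpha,\beta\le t$ and
$\alpha+\beta\ge t$. The chosen members of $\mathcal F_2$ and $\mathcal F_3$
are attached to points
\begin{gather*}
(0,j_0),\dots,(0,j_{\alpha-1}),\qquad k\ge j_0>\dots>j_{\alpha-1}\ge m-t,\\
(i_0,0),\dots,(i_{\beta-1},0),\qquad 0\le i_0<\dots<i_{\beta-1}\le t-1,
\end{gather*}
which we call sources. We call $(\tau,k-\tau)$ a target if
$\xi^\tau\eta^{k-\tau}$ is not a chosen member of $\mathcal F_1$. Every
$\tau<t$ gives a target. So the first coordinates of the targets are
$0,\dots,\alpha-1$, followed by numbers $\tau_0<\dots<\tau_{\beta-1}$, and
\begin{equation}\label{eq:tau}
i_b\le t-\beta+b\le\alpha+b\le\tau_b\le k-(\beta-1-b).
\end{equation}

Up to sign, the determinant of the chosen polynomials is that of the matrix
counting paths from sources to targets. By the Lindstr\"om--Gessel--Viennot
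lemma \cite{L, GV}, this is the sum, over all systems of vertex-disjoint paths
joining the sources to the targets, of the sign of the resulting permutation.
The sources lie on the legs of the triangle and the targets on its hypotenuse,
so all such systems give the same permutation. Thus it is enough to find one
system.

From $(0,j_a)$, go right to the column $a$ and then up to the hypotenuse. This
is possible since $j_a\le k-a$. From $(i_b,0)$, go up to the row $\beta-1-b$,
then right to the column $\tau_b$, and then up to the hypotenuse. This is
possible by \eqref{eq:tau}. Within each of the two groups the paths are
disjoint, by the strict monotonicity of $j_a$, $i_b$ and $\tau_b$. The first
group lies in the region $i<\alpha$, $j\ge t$. The second group meets the
columns $i<\alpha$ only in rows $j\le\beta-1<t$. So all the paths are disjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:hyp}]
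If $r$ is even, we start with the empty family and apply Lemma \ref{lm:pair}
$r/2$ times. If $r$ is odd, we start with the $\lfloor3m/2\rfloor$ polynomials
of Lemma \ref{lm:triple}, whose zeros lie in $\{-1,0,1\}$, and apply Lemma
\ref{lm:pair} $(r-3)/2$ times. Each step adds two new points and $m$
polynomials.
\end{proof}

\section{The period problem}\label{sec:per}

\begin{definition}\label{df:data}
Let $g$ be a nonconstant meromorphic function and $\omega$ a meromorphic
$1$-form on $\overline M$. We call $(g,\omega)$ {\em Weierstrass data of order
$k$} if
\begin{equation}\label{eq:metric}
(1+|g|^2)^k|\omega|^2
\end{equation}
is a complete Riemannian metric on $M$. Then $p(g)\omega$ is holomorphic on $M$
for each $p\in\Pol_k$, and we denote its class in $H^1(M,\C)$ by $[p]$. We call
the data {\em admissible} if
\begin{enumerate}
\item the space $\{[p]\,|\,p\in\Pol_k\}$ is invariant under complex
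conjugation, and
\item the space $E=\{p\in\Pol_k\,|\,[p]=0\}$ contains a polynomial of degree
$k$ and has no common zero in $\C$.
\end{enumerate}
\end{definition}

The first condition says that the periods of $(1,g,\dots,g^k)\omega$ lie in
some real form of $\C^m$. The second says that the data contain a complete
holomorphic immersion into $\C^2$. We shall deform this immersion into a
nondegenerate minimal surface in $\R^m$. Deformations of holomorphic curves to
minimal surfaces were used for a different purpose in \cite{AMP}.

\begin{proposition}\label{pr:transfer}
Let $m\ge5$, and let $(g,\omega)$ be admissible Weierstrass data of order
$k=m-1$. Then there is a basis $b_1,\dots,b_m$ of $\Pol_k$ such that
\[
f=\mathrm{Re}\int\bigl(b_1(g),\dots,b_m(g)\bigr)\,\omega
\]
is an algebraic minimal surface defined on $M$.
\end{proposition}

We first prove an algebraic lemma. Let $p_1\in\Pol_k$ be monic with $k$
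distinct zeros, and let $p_2\in\Pol_{k-1}$ be prime to $p_1$. The linear map
\begin{equation}\label{eq:L}
L:\Pol_k\times\Pol_{k-1}\to\Pol_{2k},\qquad L(v_1,v_2)=p_1v_1+p_2v_2
\end{equation}
is injective, because $L(v_1,v_2)=0$ forces $p_1$ to divide $v_2$. Both spaces
have dimension $2k+1$, so $L$ is an isomorphism. Hence for each
$h=(h_1,\dots,h_{m-4})\in(\Pol_k)^{m-4}$ there is a unique solution
$(v_1(h),v_2(h))\in\Pol_k\times\Pol_{k-1}$ of
\begin{equation}\label{eq:null0}
p_1v_1+p_2v_2+h\cdot h=0,
\end{equation}
where the dot denotes the standard complex bilinear product. We set
\[
\Delta(h)=\det\bigl(p_1,p_2,v_1(h),v_2(h),h_1,\dots,h_{m-4}\bigr),
\]
taken with respect to a fixed basis of $\Pol_k$. It is a complex polynomial in
the coefficients of $h$.

\begin{lemma}\label{lm:Delta}
If $m\ge5$, then $\Delta$ is not identically zero.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be the zeros of $p_1$. Then
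$p_2/p_1=\sum_ay_a/(z-x_a)$ with all $y_a\ne0$. The polynomials
$e_a=y_ap_1/(z-x_a)$ form a basis of $\Pol_{k-1}$, and
\begin{equation}\label{eq:ee}
p_2=\sum_{a=1}^ke_a,\qquad
e_ae_b=p_1\,\frac{y_be_a-y_ae_b}{x_a-x_b}\quad(a\ne b).
\end{equation}
For $T_1,\dots,T_k\in\C^{m-4}$, we set $D_{ab}=(T_a-T_b)\cdot(T_a-T_b)$ and
\[
h=\sum_aT_ae_a,\qquad
v_1=\sum_a\Bigl(\sum_{b\ne a}\frac{D_{ab}\,y_b}{x_a-x_b}\Bigr)e_a,\qquad
v_2=-\sum_a(T_a\cdot T_a)e_a .
\]
By \eqref{eq:ee},
\[
p_2v_2+h\cdot h=-\sum_{a<b}D_{ab}\,e_ae_b=-p_1v_1 ,
\]
so $v_1=v_1(h)$ and $v_2=v_2(h)$. Since $p_1\notin\Pol_{k-1}$, it suffices to
choose the $T_a$ so that the $k$ polynomials $p_2,v_1,v_2,h_1,\dots,h_{m-4}$ of
$\Pol_{k-1}$ are independent.

We take $T_1=T_2=0$. Then the coefficient of $e_1$ is $1$ in $p_2$, and $0$ in
$v_2$ and in each $h_j$. So $p_2,v_2,h_1,\dots,h_{m-4}$ are independent
provided that the $m-3$ vectors
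\[
(T_b,\,T_b\cdot T_b)\in\C^{m-3}\qquad(3\le b\le k)
\]
are independent. This holds when $T_3,\dots,T_{k-1}$ is the standard basis of
$\C^{m-4}$ and $T_k=-T_3$. Hence it holds for generic $T_3,\dots,T_k$.

Next let $\ell$ be the linear form on $\Pol_{k-1}$ given by
$\ell(\sum c_ae_a)=c_1-c_2$. It vanishes on $p_2$, $v_2$ and each $h_j$, while
\[
\ell(v_1)=\sum_{b=3}^k(T_b\cdot T_b)\,y_b
\left(\frac1{x_1-x_b}-\frac1{x_2-x_b}\right).
\]
The coefficient of each $T_b\cdot T_b$ is nonzero, so $\ell(v_1)\ne0$ for
generic $T_3,\dots,T_k$. A generic choice satisfies both requirements, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:transfer}]
By the second condition of Definition \ref{df:data}, there are coprime
$p,\tilde p\in E$ with $\deg p=k$. The rational function $\tilde p/p$ has
degree $k$. Take a regular value $c\in\C$ different from its value at $\infty$.
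Then $\tilde p-cp$ has $k$ distinct zeros. Let $p_1$ be its monic multiple, and
$p_2$ the remainder of $p$ on division by $p_1$. Then $p_1,p_2\in E$, and Lemma
\ref{lm:Delta} applies to them.

By the first condition, there is an $\R$-linear map $J:\Pol_k\to\Pol_k$ with
\[
[Jv]=-\overline{[v]}\qquad(v\in\Pol_k).
\]
Let $V\subset\Pol_k$ be the real subspace on which $[v]$ is purely imaginary.
Since $v+Jv\in V$ and $v-Jv\in iV$, the space $V$ contains a complex basis of
$\Pol_k$. So a complex polynomial on $(\Pol_k)^{m-4}$ which vanishes on
$V^{m-4}$ is identically zero. By Lemma \ref{lm:Delta}, we can therefore fix
\[
h\in V^{m-4}\quad\text{with}\quad\Delta(h)\ne0 .
\]

For $\lambda\in\R$, we consider the equation
\begin{equation}\label{eq:null}
(p_1+\lambda^2Jv_1)v_1+(p_2+\lambda^2Jv_2)v_2+h\cdot h=0
\end{equation}
in $\Pol_{2k}$, with unknown $(v_1,v_2)\in\Pol_k\times\Pol_{k-1}$. At
$\lambda=0$ this is \eqref{eq:null0}, and the derivative of the left-hand side
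with respect to the unknown is the isomorphism \eqref{eq:L}. By the real
implicit function theorem, \eqref{eq:null} has a solution $(v_1,v_2)$ for all
small $\lambda$, which tends to $(v_1(h),v_2(h))$ as $\lambda\to0$. As
$\Delta(h)\neq0$, the polynomials
\[
p_1+\lambda^2Jv_1,\quad p_2+\lambda^2Jv_2,\quad v_1,\quad v_2,\quad
h_1,\dots,h_{m-4}
\]
form a basis of $\Pol_k$ for small $\lambda$.

We fix such a $\lambda\ne0$ and set, for $a=1,2$,
\begin{equation}\label{eq:AB}
A_a=\lambda^{-1}p_a+\lambda Jv_a,\quad B_a=\lambda v_a,\quad
b_{2a-1}=\frac{A_a+B_a}{2},\quad b_{2a}=\frac{A_a-B_a}{2i}.
\end{equation}
We also set $b_{4+j}=h_j$ for $1\le j\le m-4$. Then $b_1,\dots,b_m$ is a basis
of $\Pol_k$, and we check the three conditions of Theorem \ref{th:CO} for
$\varphi_j=b_j(g)\omega$.

First, $\sum_jb_j^2=A_1B_1+A_2B_2+h\cdot h=0$ by \eqref{eq:null}. Second, since
the $b_j$ form a basis, $\sum_j|b_j(z)|^2/(1+|z|^2)^k$ lies between two
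positive constants. So $\sum_j|\varphi_j|^2$ is comparable to the complete
metric \eqref{eq:metric}. Third, $[p_a]=0$ implies $[A_a]=-\overline{[B_a]}$,
and hence
\[
[b_{2a-1}]=i\,\mathrm{Im}\,[B_a],\qquad[b_{2a}]=i\,\mathrm{Re}\,[B_a].
\]
These classes are purely imaginary, and so are the $[h_j]$, by the choice of
$h$. This proves the proposition.
\end{proof}

\section{The number of omitted hyperplanes}\label{sec:main}

We now construct admissible data for which $g$ omits as many values as the
proof of Proposition \ref{pr:normal} allows. Let $\gamma\ge0$ and
$m\ge\max\{5,3\gamma+2\}$, and set
\begin{equation}\label{eq:r}
r=\left\lfloor\frac{m+\gamma+2}{2}\right\rfloor\ge2\gamma+2,\qquad
\delta=m+\gamma+2-2r\in\{0,1\}.
\end{equation}
Let $a_1,\dots,a_r\in\C$ be any distinct points. Let $\overline M$ be the
compact Riemann surface of genus $\gamma$ defined by
\[
w^2=\prod_{j=1}^{2\gamma+2}(z-a_j),
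\]
and $M$ the complement of the points lying over $a_1,\dots,a_r$. We set
\begin{equation}\label{eq:data}
P=\prod_{j=1}^r(z-a_j),\quad
R=w\,(z-a_1)^\delta\prod_{j=2\gamma+3}^r(z-a_j),\quad
g=z,\quad\omega=\frac{dz}{PR}.
\end{equation}

\begin{lemma}\label{lm:data}
The pair $(g,\omega)$ in \eqref{eq:data} is admissible Weierstrass data of
order $k=m-1$ on $M$.
\end{lemma}

\begin{proof}
We have $dR/R=\sum_j\mu_j\,dz/(z-a_j)$ with all $\mu_j>0$, and
\[
e:=\sum_{j=1}^r\mu_j=r-\gamma-1+\delta=k+2-r\ge1 .
\]
At each of the two points over $z=\infty$, the function $g$ has a simple pole
and $\omega$ has a zero of order $r+e-2=k$. Elsewhere on $M$, the form $\omega$
has neither zeros nor poles. At each end, $dz/P$ has a simple pole and $R$ has
a zero, so $\omega$ has a pole of order $1+\Ord R\ge2$. Hence
\eqref{eq:metric} is a complete Riemannian metric on $M$.

Next we determine $E$. The involution $\iota(z,w)=(z,-w)$ changes the signs of
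$R$ and $\omega$. Suppose that $p\in\Pol_k$ and $p\,\omega=dX$ on $M$.
Replacing $X$ by $(X-X\circ\iota)/2$, we may assume $X\circ\iota=-X$. The
function $X$ is holomorphic on $M$ and has a pole of order at most $\Ord R$ at
each end. So $s=XR$ is an entire function of $z$ which is $O(|z|^e)$ at
infinity, that is, $s\in\Pol_e$. Conversely, for $s\in\Pol_e$ we have
\[
d\left(\frac sR\right)=(\mathcal Ds)\,\omega,\qquad
\mathcal Ds:=P\cdot\Bigl(s'-s\sum_{j=1}^r\frac{\mu_j}{z-a_j}\Bigr).
\]
Since $\mathcal Dz^l=(l-e)z^{l+r-1}+(\text{lower order terms})$, we have
$\mathcal Ds\in\Pol_k$. Also, $\mathcal D$ is injective, because the odd
function $s/R$ is constant only if $s=0$. Therefore
\[
E=\mathcal D(\Pol_e),\qquad\dim E=e+1 .
\]
The polynomial $\mathcal Dz^{e-1}$ has degree $k$. The value of $\mathcal D1$
at $a_j$ is $-\mu_jP'(a_j)\ne0$. At any other point $c\in\C$, the value of
$\mathcal D(z-c)$ is $P(c)\ne0$. This gives the second condition of Definition
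\ref{df:data}.

Finally, $M$ is a connected unbranched double cover of the sphere with $r$
punctures. So $\dim H^1(M,\C)=2r-3$, and the $\iota$-invariant part has
dimension $r-1$. Thus the $(-1)$-eigenspace $H^-$ of $\iota$ has dimension
$r-2$. The map $p\mapsto[p]$ sends $\Pol_k$ into $H^-$, and its rank is
\[
(k+1)-(e+1)=r-2 .
\]
So its image is $H^-$, which is invariant under complex conjugation. This gives
the first condition.
\end{proof}

\begin{theorem}[Omitted hyperplanes]\label{th:main}
Let $\gamma\ge0$ and $m\ge\max\{5,3\gamma+2\}$. Then there exists a
nondegenerate algebraic minimal surface in $\R^m$, of genus $\gamma$ and total
curvature $-4\pi(m-1)$, which omits
\[
N(m,\gamma)=\left\lfloor\frac m2
\left\lfloor\frac{m+\gamma+2}{2}\right\rfloor\right\rfloor
\]
hyperplanes in general position. It is of rational normal type, and no surface
of this type and genus omits more. If $m+\gamma$ is even, it has $m-\gamma$
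ends and attains equality in the Osserman inequality \eqref{eq:Oss}.
\end{theorem}

\begin{proof}
Let $r$ be as in \eqref{eq:r}. Proposition \ref{pr:hyp} gives points
$a_1,\dots,a_r$ and a family $\mathcal F\subset\Pol_k$ of
$\lfloor mr/2\rfloor=N(m,\gamma)$ polynomials. By Lemma \ref{lm:data} and
Proposition \ref{pr:transfer}, the data \eqref{eq:data} for these points give
an algebraic minimal surface $f:M\to\R^m$ with Gauss map
\[
G=[b_1(z):\dots:b_m(z)],
\]
where $b_1,\dots,b_m$ is a basis of $\Pol_k$. So $f$ is of rational normal
type, and $d=2(m-1)$.

To $p=\sum_jc_jb_j\in\mathcal F$ we assign the hyperplane
$\{\sum_jc_jZ_j=0\}$. These hyperplanes are in general position, since
$\mathcal F$ is. As $p$ has degree exactly $k$, the map $G$ meets the
hyperplane of $p$ only over the zeros of $p$ in $\C$. These points are ends, so
the hyperplane is omitted.

The optimality is Proposition \ref{pr:normal}. The number of ends is
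$n=2r-(2\gamma+2)=m-\gamma-\delta$. If $\delta=0$, then
$2\gamma-2+2n=2m-2=d$.
\end{proof}

In the following corollary, no assumption is made on the type of the Gauss map.

\begin{corollary}\label{co:main}
Let $m\ge5$.
\begin{enumerate}
\item $\lfloor m^2/3\rfloor\le q(m)\le(m-1)(m+2)/2$.
\item If $m$ is odd, then $q(m,1)=\lfloor m(m+3)/4\rfloor$.
\item If $m\ge3\gamma+2$, then
\[
\frac{m(m+\gamma+1)}{4}-\frac12\le q(m,\gamma)\le\frac{m(m+2\gamma+3)}{4}.
\]
In particular, $q(m,\gamma)/m^2\to1/4$ when $m\to\infty$ and $\gamma/m\to0$.
\item If $\gamma\ge1$, $m\ge3\gamma+2$ and $m+\gamma$ is even, then
$\lfloor m(m+\gamma+2)/4\rfloor$ is the optimal number for nondegenerate
algebraic minimal surfaces of genus $\gamma$ with total curvature at most
$-4\pi(m-1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\gamma=\lfloor(m-2)/3\rfloor$, the number $r$ in \eqref{eq:r} equals
$\lfloor(2m+2)/3\rfloor\ge2m/3$. This gives the lower bound in (1), and the
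upper bound is that of \cite{CO}.

For $\gamma=1$, the last term of \eqref{eq:upper} vanishes, and
$N(m,1)=\lfloor m(m+3)/4\rfloor$ for odd $m$. This gives (2).

The lower bound in (3) follows from $r\ge(m+\gamma+1)/2$. The upper bound
follows from \eqref{eq:upper}, since a nondegenerate curve in $\CP^{m-1}$ has
degree $d\ge m-1$.

In (4) we have $d\ge2(m-1)$, so the right-hand side of \eqref{eq:upper} is at
most $m(m+\gamma+2)/4$. The integer part of this number is $N(m,\gamma)$.
\end{proof}

\begin{remark}
For $m=3$, the number $\lfloor m(m+3)/4\rfloor$ is $4$. By the proof of
Proposition \ref{pr:normal} and by Lemma \ref{lm:triple}, a nonflat algebraic
minimal surface in $\R^3$ omits four lines in general position exactly when its
classical Gauss map omits three points. So (2) answers, in every odd dimension
$m\ge5$, the question which for $m=3$ is the genus one case of Osserman's
problem.
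\end{remark}

\begin{remark}
A double pole of $\omega$ at a branch point of a double cover counts as a pole
of order $3/2$ on the $z$-sphere. This is why $r$ can be as large as
$2(m+1)/3$. A cyclic cover of higher degree would lower this order further.
However, the classes $[p]$ would then lie in an eigenspace with a non-real
eigenvalue, and the proof of the first condition of Definition \ref{df:data}
would break down. We do not know whether $\limsup q(m)/m^2$ exceeds $1/3$.
\end{remark}

\section{Examples}\label{sec:examples}

We write out the data \eqref{eq:data} in three cases. In each of them $r$ is
even, the points $a_j$ are generic, and the omitted hyperplanes correspond to
the polynomials
\[
(z-a_{2l-1})^{k-i}(z-a_{2l})^i\qquad(1\le l\le r/2,\ 0\le i\le k).
\]

\begin{example}
Let $m=5$ and $\gamma=1$. Then $w^2=\prod_{j=1}^4(z-a_j)$ and
$(g,\omega)=(z,dz/w^3)$. We obtain a torus in $\R^5$ with four ends and total
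curvature $-16\pi$, which omits $10$ hyperplanes in general position. By
\eqref{eq:upper}, no nondegenerate algebraic minimal torus in $\R^5$ omits
$11$, and no such surface of genus zero omits $10$.
\end{example}

\begin{example}
Let $m=6$ and $\gamma=0$. Then $w^2=(z-a_1)(z-a_2)$ and
\[
(g,\omega)=\left(z,\ \frac{dz}{w^3(z-a_3)^2(z-a_4)^2}\right).
\]
We obtain a surface of genus zero in $\R^6$ with six ends, which omits $12$
hyperplanes in general position. The bound \eqref{eq:upper} shows that
$q(6,0)\le13$.
\end{example}

\begin{example}
Let $\gamma\ge1$ and $m=3\gamma+2$. Then the ends are the $2\gamma+2$ branch
points of $z$, and $(g,\omega)=(z,dz/w^3)$. The surface omits $m(m+1)/3$
hyperplanes in general position. This is exactly two thirds of Fujimoto's bound
for arbitrary complete minimal surfaces.
\end{example}

As in \cite{F}, the same data also give spacelike surfaces for an indefinite
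metric. Let $\R^m_s$ denote $\R^m$ with the metric
\[
dx_1^2+\dots+dx_4^2+\sum_{j=1}^{m-4}\epsilon_j\,dx_{4+j}^2,
\]
where $\epsilon_j=\pm1$ and $s$ of these signs are negative. The Gauss map of a
conformal spacelike immersion $f$ is again defined by $G=[\partial f]$.

\begin{corollary}
Let $\gamma\ge0$, $m\ge\max\{5,3\gamma+2\}$ and $0\le s\le m-4$. Then there is
a complete spacelike immersion with zero mean curvature vector, from a finitely
punctured surface of genus $\gamma$ into $\R^m_s$, whose Gauss map is
nondegenerate of degree $2(m-1)$ and omits $N(m,\gamma)$ hyperplanes in general
position.
\end{corollary}

\begin{proof}
We replace $h\cdot h$ by $\sum_j\epsilon_jh_j^2$ in \eqref{eq:null0} and
\eqref{eq:null}. Lemma \ref{lm:Delta} still holds, as one sees by multiplying
$h_j$ by $i$ whenever $\epsilon_j=-1$. So the proof of Proposition
\ref{pr:transfer} gives a single-valued harmonic map $f:M\to\R^m_s$ with
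$\langle\partial f,\partial f\rangle=0$. Its induced metric is
\[
\frac14\Bigl(\sum_{a=1}^2\bigl(|A_a|^2+|B_a|^2\bigr)
+2\sum_{j=1}^{m-4}\epsilon_j|h_j|^2\Bigr)|\omega|^2 .
\]
By \eqref{eq:AB}, $\lambda A_a\to p_a$ as $\lambda\to0$, while $h$ is fixed.
Moreover, $|p_1|^2+|p_2|^2\ge c\,(1+|z|^2)^k$ for some $c>0$. So for small
$\lambda$ the induced metric dominates \eqref{eq:metric}, and $f$ is a complete
spacelike immersion. The assertion on the Gauss map follows as in the proof of
Theorem \ref{th:main}.
\end{proof}

\end{document}
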